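\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{conj}[subsubsection]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\kk}{\Bbbk}
\nc{\GG}{\mathbb G}
\nc{\BA}{\mathbb A}
\nc{\BP}{\mathbb P}
\nc{\C}{\mathcal C}
\nc{\K}{\mathcal K}
\nc{\W}{\mathcal W}
\nc{\T}{\mathcal T}
\nc{\Y}{\mathcal Y}
\nc{\Z}{\mathcal Z}
\nc{\G}{\mathcal G}
\nc{\D}{\mathcal D}
\nc{\CP}{\mathcal P}
\nc{\fg}{\mathfrak g}
\nc{\fu}{\mathfrak u}
\nc{\fh}{\mathfrak h}
\nc{\fD}{\mathfrak D}
\nc{\bG}{\mathbf G}
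\nc{\bU}{\mathbf U}
\nc{\tG}{\widetilde{\mathbf G}}
\nc{\Av}{\mathsf{Av}}
\nc{\pr}{\mathsf{pr}}
\nc{\oblv}{\mathsf{oblv}}
\nc{\Vect}{\mathsf{Vect}}
\nc{\Hom}{\on{Hom}}
\nc{\Gr}{\mathrm{Gr}}
\nc{\ms}{\on{ms}}
\nc{\Ch}{\on{SS}}
\nc{\ppart}{(\!(t)\!)}

\begin{document}

\title{Whittaker invariants and coinvariants for general unipotent subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an affine algebraic group, $U\subseteq G$ a unipotent subgroup and $\psi$ a character of $U$. For a DG category with a strong action of $G\ppart$, renormalized averaging gives a functor $\Theta$ from the twisted $U\ppart$-coinvariants to the twisted $U\ppart$-invariants. For $U$ maximal and $\psi$ non-degenerate, $\Theta$ is an equivalence when $G$ is the mirabolic group (Beraldo) or a reductive group (Raskin).

We give a criterion that applies to arbitrary $G$ and $U$. It asks that $U$ act with a global slice on the affine space $\psi+\fu^\perp\subseteq\fg^*$, and that either the slice extend to a Zariski neighbourhood or the pair $(U,\psi)$ be suitably graded. We also show that freeness of this action is not enough. The proof is microlocal, and it inverts $\Theta$ by a kernel independent of the category.
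\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Invariants and coinvariants of a categorical action agree for an affine algebraic group. For the loop group of a unipotent group they usually differ. The Whittaker model is an exception, and this is what makes it usable in the local geometric Langlands program. In this paper we trace the exception to a finite dimensional property of the coadjoint action, which is shared by many other subgroups.

\ssec{Whittaker invariants vs Whittaker coinvariants}

\sssec{}
We work over an algebraically closed field $\kk$ of characteristic zero, and set $F=\kk\ppart$, $O=\kk[[t]]$. Let $G$ be an affine algebraic group, $U\subseteq G$ a unipotent subgroup and $\psi:U\to\GG_a$ a character. We write $\bG=G\ppart$, $\bU=U\ppart$ and $\chi=\on{Res}\circ\,\psi:\bU\to\GG_a$.

Let $\C$ be a cocomplete DG category with a strong action of $\bG$, in the sense of \cite{Be}. Convolution with the renormalized and $\chi$-twisted dualizing sheaf of $\bU$ induces a functor
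$$
\Theta:\C_{\bU,\chi}\longrightarrow\C^{\bU,\chi}.
$$
If $\Theta$ is an equivalence for all $\C$, then both constructions commute with limits and colimits in $\C$.

\sssec{}
Gaitsgory introduced $\Theta$ for $G$ reductive, $U$ maximal unipotent and $\psi$ non-degenerate. He conjectured that it is an equivalence, and proved this for $GL_2$. Beraldo \cite{Be} treated $GL_n$, and showed that an action of the loop group of the mirabolic subgroup suffices. Raskin \cite{Ra} then proved the conjecture for all reductive groups by means of his adolescent Whittaker construction. A second proof, through global geometry, is in \cite{Ga}.

These arguments use special features of the pair $(G,U)$: an induction on mirabolic subgroups in \cite{Be}, and a particular sequence of compact open subgroups in \cite{Ra} and \cite{Ga}.

\ssec{Overview of the results}

\sssec{}
We denote the differential of $\psi$ by the same letter. The coadjoint action of $U$ preserves the affine space
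$$
X:=\{\xi\in\fg^*:\ \xi|_\fu=\psi\}.
$$
A \emph{gauge} is a $U$-equivariant morphism $\gamma:X\to U$, where $U$ acts on itself by left translations. It amounts to a decomposition $X\simeq U\times\gamma^{-1}(1)$. The Kostant slice is the basic example, but we do not ask that $\gamma^{-1}(1)$ be linear.

We call $(U,\psi)$ \emph{graded} if there are an action of $\GG_m$ on $G$ by automorphisms preserving $U$, with weight decomposition $\fg=\bigoplus\fg_j$, and an integer $d>0$, such that
$$
\fg_{>d}\subseteq\fu\subseteq\fg_{\ge0},\qquad \psi(\fu\cap\fg_j)=0\ \text{ for } j\neq d.
$$

\begin{thm}\label{thm:main}
Let $G$ be any affine algebraic group. Assume one of the following:
\begin{itemize}
\item[(A)] there is a $U$-equivariant rational map $\fg^*\dashrightarrow U$ defined at every point of $X$;
\item[(B)] the pair $(U,\psi)$ is graded and $X$ admits a gauge.
\end{itemize}
Then $\Theta:\C_{\bU,\chi}\to\C^{\bU,\chi}$ is an equivalence for every category $\C$ with a strong $\bG$-action. Its inverse is induced by convolution with an object of $\fD(\bG)$ that does not depend on $\C$.
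\end{thm}

In many situations the hypothesis reduces to the absence of stabilizers.

\begin{cor}\label{cor:free}
Suppose that $U$ acts freely on $X$. Then $\Theta$ is an equivalence for all $\C$ in each of the following cases:
\begin{enumerate}
\item $U$ is one dimensional, or normal in $G$;
\item $\dim G=2\dim U$;
\item $(U,\psi)$ is graded, with $\fu\subseteq\fg_{>0}$.
\end{enumerate}
\end{cor}

The theorem of \cite{Be} is an instance of both (2) and (3), and that of \cite{Ra} is an instance of (3). Case (3) also contains the generalized Whittaker models of all nilpotent elements, and it applies to the unipotent radical of any parabolic subgroup. No grading is assumed in (1) and (2).

\sssec{}
One might hope that freeness is always sufficient. It is not, even for graded pairs.

\begin{prop}\label{prop:counter}
There exist a solvable group $G$, a graded pair $(U,\psi)$ with $U\simeq\GG_a^3$ acting freely on $X$, and a category $\C$ for which $\Theta$ is not essentially surjective.
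\end{prop}

The statement suggested by these results is the following. We prove it only under the additional assumptions in (A) or (B), and we make no claim about its converse.

\begin{conj}
If $X$ admits a gauge, then $\Theta$ is an equivalence for all $\C$.
\end{conj}

\sssec{}
The proof has three steps. First, we reduce the theorem to a statement about regular holonomic kernels: the delta sheaf at $1\in\bG$ should be a renormalized average, modulo kernels that annihilate Whittaker objects. This is a categorical form of Higman's criterion \cite{Hi}. It holds as soon as $!$-averaging and $*$-averaging agree on enough kernels. The use of such a comparison goes back to \cite{BBM} and \cite{Ra}; see also the adapted objects of \cite{Ga}.

Second, we bound the difference of the two averages by its singular support. A gauge recovers $u$ from the covector $u\cdot\xi$. So $u\cdot\xi$ goes to infinity when $u$ does, and the difference has empty singular support. The main input is a theorem of Ginsburg \cite{Gi}. The character is encoded by an extra variable, as in \cite{Ta}. For other microlocal studies of Whittaker averaging, see \cite{NT} and \cite{DF}.

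Third, we produce enough kernels whose singular support lies where the gauge can be used. Only this step distinguishes (A) from (B).

\ssec{Notation and detailed contents}

\sssec{}
We write $\fD$ for the category $\fD^*$ of \cite{Be}. For $n\ge1$, let $K_n\subset\bG$ be the $n$-th congruence subgroup. The residue identifies $\fg^*(F)$ with the continuous dual of $\fg(F)$. The annihilator of $\on{Lie}K_n$ is then $\Lambda_n:=t^{-n}\fg^*(O)$.

The letters $H,H',H^+,J$ denote compact open subgroups of $\bU$. These are the groups $\exp(\fh)$, where $\fh\subset\fu(F)$ is a Lie subalgebra lying between two lattices. We measure $\dim H$ relative to $U(O)$; another choice only shifts $\Theta$.

\sssec{}
Sect.~\ref{sec:kernels} contains the reduction to kernels and Sect.~\ref{sec:ss} the microlocal estimates. Theorem \ref{thm:main} is proved under (B) in Sect.~\ref{sec:graded} and under (A) in Sect.~\ref{sec:rational}. Corollary \ref{cor:free} and Proposition \ref{prop:counter} are proved in Sect.~\ref{sec:examples}.

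\section{Averaging of holonomic kernels}\label{sec:kernels}

In this section $(G,U,\psi)$ is arbitrary. We give a sufficient condition for $\Theta$ to be an equivalence which does not mention $\C$.

\ssec{The main definitions}

\sssec{}
Set $\tG=\bG\times\GG_a$ and embed $\bU$ in it by $u\mapsto(u,-\chi(u))$. From now on, subgroups of $\bU$ are viewed inside $\tG$ in this way. We extend any $\bG$-action to $\tG$ by letting $\GG_a$ act through the exponential $\fD$-module. Then $(\bU,\chi)$-(co)invariants become untwisted $\bU$-(co)invariants, and the action of $\fD(\tG)$ factors through a monoidal functor to $\fD(\bG)$.

Let $e_H\in\fD(\tG)$ be the constant sheaf of $H$. For $H\subseteq H'$ there are a restriction map $e_{H'}\to e_H$ and a Gysin map $e_H\to e_{H'}[2\dim H'/H]$. Using the latter, set
$$
\Omega:=\on{colim}_H\ e_H[2\dim H].
$$
We need the following facts from \cite[Sect.~4]{Be}.
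\begin{itemize}
\item The functor $\oblv:\C^{\bU,\chi}\to\C$ is the inclusion of the objects $w$ with $e_H\star w\xrightarrow{\sim}w$ for all $H$.
\item The category $\C_{\bU,\chi}$ is the colimit of the categories $\C^H$ along $*$-averaging. Hence composition with $\pr:\C\to\C_{\bU,\chi}$ identifies functors out of $\C_{\bU,\chi}$ with those functors out of $\C$ that invert all the maps $e_H\star c\to c$.
\item By definition, $\oblv\circ\Theta\circ\pr\simeq\Omega\star-$.
\end{itemize}

\sssec{}
Let $\T$ be a separated ind-scheme of ind-finite type with a $\bG$-action. Let $\K(\T)$ be the category of bounded regular holonomic complexes with finite dimensional support on $\T\times\tG/K$. Here $K$ is an arbitrarily small open subgroup of $K_1$, and we identify a complex with its $*$-pullbacks as $K$ shrinks. We put $\K=\K(\mathrm{pt})\subset\fD(\tG)$.

The group $\tG$ acts diagonally on the left, and equivariance always refers to this action. Each object of $\K(\T)$ is $K_n$-equivariant for some $n$. A pro-unipotent subgroup acts on any stable subscheme of finite type through a finite dimensional quotient. So both averaging functors are defined, and we regard them as endofunctors of $\K(\T)$:
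$$
\Av_*^H=e_H\star-\ \longrightarrow\ \mathrm{id}\ \longrightarrow\ \Av_!^H .
$$
Taking $K$ normalized by $J$, we see that right convolution with $e_J$ also preserves $\K(\T)$. It commutes with $\Av_*^H$, but in general not with $\Av_!^H$.

We call an object \emph{negligible} if it is $\GG_a$-equivariant. All these functors preserve negligible objects. Negligible objects of $\K$ act by zero on $\C$, since the exponential $\fD$-module has no de Rham cohomology.

\sssec{}\label{sssec:boundary}
Let $H\subseteq H'$, let $\ell=\dim H'/H$, and let $v\in\K(\T)$ be $H$-equivariant. The Gysin map $v\to\Av_*^{H'}v[2\ell]$ factors through $\Av_!^{H'}v$. We define the \emph{boundary term}
$$
\partial_{H'/H}(v):=\on{cone}\big(\Av_!^{H'}v\to\Av_*^{H'}v[2\ell]\big).
$$
Gysin maps compose. Therefore, for $H\subseteq H'\subseteq H^+$, if $\partial_{H'/H}(v)$ and $\partial_{H^+/H'}(\Av_*^{H'}v)$ are negligible, then so is $\partial_{H^+/H}(v)$.

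\ssec{A criterion for $\Theta$ to be an equivalence}

\begin{prop}\label{prop:criterion}
Suppose that for every $n\ge1$ there are a subgroup $H=H(n)$, a cofinal family of subgroups $H'\supseteq H$, and for each $H'$ a subgroup $H^+\supseteq H'$, with the following property:
\begin{itemize}
\item[$(\ast)$] for every $K_n$-equivariant $c\in\K$ and every $J$, both $\Av_!^{H^+}$ and $\Av_*^{H^+}$ send $\partial_{H'/H}\big((\Av_!^Hc)\star e_J\big)$ to a negligible object.
\end{itemize}
Then the conclusion of Theorem \ref{thm:main} holds.
\end{prop}

The proof occupies the rest of this section.

\sssec{}
Let $\mathcal N\subseteq\K$ be the thick subcategory of those $c$ such that $c\star e_J$ is negligible for some $J$. Set $\W:=\on{Ind}(\K/\mathcal N)$, a localization of $\on{Ind}\K$. The maps $c\star e_J\to c$ become isomorphisms in $\W$.

The functors $\Av_*^H$ and $\Omega\star-$ descend to continuous endofunctors of $\W$; we denote the second one by $\Omega$. Call $w\in\W$ \emph{invariant} if $\Av_*^Hw\xrightarrow{\sim}w$ for all $H$. Every object $\Omega\phi$ is invariant. So is the delta sheaf $\delta$ at the unit, which is the colimit of the constant sheaves of the $K_n$, because $e_H\star\delta=\delta\star e_H$.

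\begin{lem}\label{lem:factor}
Let $c\in\K$ and $y\in\W$. Any map $c\to\Av_*^Hy$ in $\W$ factors through $c\simeq c\star e_J\to\Av_!^H(c\star e_J)$ for some $J$.
\end{lem}

\begin{proof}
Since $c$ is compact, we may assume $y\in\K$. Let $\overline\K$ be the quotient of $\K$ by the negligible objects. Our map is represented by a roof $c\leftarrow c'\to\Av_*^Hy$ whose left arrow has its cone in $\mathcal N$. For $J$ large, $c'\star e_J\to c\star e_J$ is invertible in $\overline\K$. So the map comes from a map $c\star e_J\to\Av_*^Hy$ in $\overline\K$. The transformation $\mathrm{id}\to\Av_!^H$ descends to $\overline\K$ and is invertible on $\Av_*^Hy$. This gives the factorization.
\end{proof}

\sssec{}
Call \emph{stable} the objects $v=\Av_!^Hc$, where $c\in\K$ is $K_n$-equivariant and $H=H(n)$. Such a $v$ comes with a natural map $\eta_v:v[2\dim H]\to\Omega v$. Call a map in $\W$ a \emph{weak equivalence} if it induces an isomorphism on $\Hom(-,w)$ for all invariant $w$.

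\begin{lem}\label{lem:stable}
Let $v$ be stable.
\begin{enumerate}
\item The map $\eta_v$ is a weak equivalence.
\item For $\phi\in\W$, any map $\alpha:v[2\dim H]\to\Omega\phi$ can be written as $\Omega(\beta)\circ\theta$, where $\beta:x\to\phi$ is a map in $\W$ and $\theta:v[2\dim H]\to\Omega x$ is a weak equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
Below, $H'$ belongs to the given cofinal family and $\ell=\dim H'/H$.

(1) Up to a shift, the cone of $\eta_v$ is the colimit of the objects $C_{H'}=\on{cone}(v\to\Av_*^{H'}v[2\ell])$. Let $w$ be invariant, so that $w\simeq\Av_*^{H^+}w$. By Lemma \ref{lem:factor}, any map from $C_{H'}$ to a shift of $w$ factors, for some $J$, through
$$
\Av_!^{H^+}(C_{H'}\star e_J)\simeq\Av_!^{H^+}\partial_{H'/H}(v\star e_J).
$$
This object is negligible by $(\ast)$. Hence $\Hom(C_{H'},w)=0$.

(2) By compactness, $\alpha$ comes from a map $v[-2\ell]\to\Av_*^{H'}\phi$ for some $H'$. By Lemma \ref{lem:factor}, the latter factors through $x:=\Av_!^{H'}(v\star e_J)[-2\ell]$ for some $J$. Consider the compositions
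$$
\beta:x\to\Av_*^{H'}\phi\to\phi,\qquad
\kappa:x\to\Av_*^{H'}v\to v,\qquad
\theta:v[2\dim H]\to x[2\dim H']\to\Omega x,
$$
where $\kappa$ begins with the map whose cone is $\partial_{H'/H}(v\star e_J)[-2\ell]$. Naturality of $\Av_*^{H'}[2\dim H']\to\Omega$ gives $\alpha=\Omega(\beta)\theta$ and $\eta_v=\Omega(\kappa)\theta$. Since $\Omega\circ\Av_*^{H^+}\simeq\Omega$, condition $(\ast)$ shows that $\Omega(\kappa)$ is an isomorphism. So $\theta$ is a weak equivalence by (1).
\end{proof}

\begin{lem}\label{lem:cells}
Every invariant $w\in\W$ is isomorphic to $\Omega\phi$ for some $\phi\in\W$.
\end{lem}

\begin{proof}
We construct a sequence $\phi_0\to\phi_1\to\cdots$ and compatible maps $f_i:\Omega\phi_i\to w$. Let $\phi_0$ be the direct sum of one copy of $v$ for each stable $v$ and each homotopy class of maps $v[2\dim H]\to w$. Lemma \ref{lem:stable}(1) provides a map $f_0$ through which all these classes factor.

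Given $(\phi_i,f_i)$, consider all the classes $\alpha:v[2\dim H]\to\Omega\phi_i$ with $v$ stable and $f_i\alpha=0$. Write each as $\Omega(\beta)\theta$, by Lemma \ref{lem:stable}(2). Since $\theta$ is a weak equivalence, $f_i\Omega(\beta)=0$. Let $\phi_{i+1}$ be the cone of the sum of the maps $\beta$. Then $f_i$ extends to a map $f_{i+1}$, and all the classes $\alpha$ vanish in $\Omega\phi_{i+1}$.

Put $\phi=\on{colim}\phi_i$. Stable objects are compact and closed under shifts. Hence the cone of the resulting map $\Omega\phi\to w$ receives no nonzero map from a stable object. This cone is invariant. By Lemma \ref{lem:factor}, any map to it from a $K_n$-equivariant $c\in\K$ factors through some $\Av_!^{H(n)}(c\star e_J)$, which is stable. So the cone is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
By Lemma \ref{lem:cells}, there is $\phi\in\on{Ind}\K$ with $\Omega\star\phi\simeq\delta$ in $\W$. The continuous functor
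$$
\on{Ind}\K\to\on{Fun}(\C^{\bU,\chi},\C),\qquad c\mapsto(c\star-)\circ\oblv
$$
kills $\mathcal N$, so it factors through $\W$. Thus $(\Omega\star\phi\star-)\circ\oblv\simeq\oblv$. In other words, $\pr\circ(\phi\star-)\circ\oblv$ is a right inverse of $\Theta$.

Let $\iota$ be the inversion of $\tG$. The functor $\iota_*$ reverses convolution, fixes $e_H$ and $\Omega$, and preserves $\GG_a$-equivariance. So the functor
$$
\on{Ind}\K\to\on{Fun}(\C,\C_{\bU,\chi}),\qquad c\mapsto\pr\circ(\iota_*c\star-)
$$
also kills $\mathcal N$. We obtain $\pr\circ(\iota_*\phi\star\Omega\star-)\simeq\pr$. Hence $\pr\circ(\iota_*\phi\star-)\circ\oblv$ is a left inverse of $\Theta$.
\end{proof}

\section{Singular support and the moment map}\label{sec:ss}

We attach to each object of $\K(\T)$ a subset of $\T\times\fg^*(F)$, and we show how a gauge forces this subset to be empty for a boundary term. The results quoted from \cite{KS} and \cite{Gi} are stated over $\mathbb C$. They apply over $\kk$ by the Riemann--Hilbert correspondence and the Lefschetz principle.

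\ssec{The moment support}

\sssec{}
Let $c\in\K(\T)$ be a complex on $\Y=\T\times\tG/K$, supported on a closed subscheme $Y$ of finite type. For $y\in Y(\kk)$, the tangent space $T_y\Y$ is the union of the Zariski tangent spaces of the subschemes of finite type. Embed a neighbourhood of $y$ in $Y$ into a smooth variety $A$. We say that a functional $\alpha$ on $T_y\Y$ belongs to $\Ch(c)$ if an extension of $\alpha|_{T_yY}$ to $T_yA$ lies in the characteristic variety of $c$. By the formula for the characteristic variety of a direct image under a closed embedding, this depends on none of the choices.

Let $\tau$ be the coordinate on $\GG_a$. If $\alpha(\partial_\tau)\ne0$, define $\mu(\alpha)\in\fg^*(F)$ by
$$
\langle\mu(\alpha),Z\rangle=\alpha(Z\cdot y)/\alpha(\partial_\tau),\qquad Z\in\fg(F).
$$
The \emph{moment support} $\ms(c)\subseteq\T\times\fg^*(F)$ is the set of pairs (image of $y$ in $\T$, $\mu(\alpha)$), for $\alpha\in\Ch(c)$ with $\alpha(\partial_\tau)\neq0$. It is independent of $K$, by smooth pullback. We use the same symbol for a subset of $\T$ or of $\fg^*(F)$ and for its preimage in the product.

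\sssec{}
The following properties are standard consequences of \cite[Ch.~V]{KS}.
\begin{itemize}
\item The moment support of the cone of $c\to c'$ lies in $\ms(c)\cup\ms(c')$.
\item The object $c$ is negligible over an open subset of $\T$ if and only if $\ms(c)$ has no point over it; see \cite[Propositions 5.4.5 and 2.7.8]{KS}.
\item If $c$ is equivariant for a subgroup, then $\Ch(c)$ annihilates the vector fields of that subgroup. So $\ms(c)\subseteq\Lambda_n$ if $c$ is $K_n$-equivariant. If $c$ is $H$-equivariant, then
$$
\ms(c)\subseteq X_H:=\{\xi\in\fg^*(F):\ \xi|_\fh=\chi|_\fh\}.
$$
\end{itemize}
Note that $X_H$ is $H$-stable. We also use the following theorem, which is the reason for working with regular singularities.

\begin{thm}[{\cite[Theorem 3.2]{Gi}}]\label{thm:ginsburg}
Let $f$ be a function on a smooth variety, $j$ the inclusion of $\{f\ne0\}$, and $M$ a regular holonomic $\fD$-module on $\{f\neq 0\}$. Then the characteristic cycle of $j_*M$ is the limit, as $s\to0$, of the translates by $s\,d\log f$ of the characteristic cycle of $M$.
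\end{thm}

By duality, the same holds for $j_!M$. Both functors are exact, so the resulting bound on characteristic varieties holds for bounded complexes.

\sssec{}
For $T\subseteq\T$ affine of finite type, a \emph{regular function} on $T\times\Lambda_m$ is a polynomial over $\mathcal O(T)$ in the Laurent coefficients of $\xi\in\Lambda_m$. A subset of $\T\times\fg^*(F)$ is \emph{closed} if it meets each $T\times\Lambda_m$ in the common zero set of a family of regular functions. For $\G\subseteq\fg^*(F)$ closed, a map $\gamma:\G\to\bU$ is \emph{regular} if, on each $\G\cap\Lambda_m$, the series $\log\gamma$ has poles of bounded order and its coefficients are given by regular functions.

\begin{lem}\label{lem:extension}
Let $j:\BA^\ell\hookrightarrow\BP^\ell$, with trivial $\bG$-action, and let $M\in\K(\BA^\ell\times\T)$. Any closed subset of $\BP^\ell\times\T\times\fg^*(F)$ containing $\ms(M)$ contains $\ms(j_*M)$ and $\ms(j_!M)$.
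\end{lem}

\begin{proof}
Let $M$ be supported on $\BA^\ell\times Y$, with $Y\subseteq\Y$ closed of finite type. Some $K_m$ acts trivially on $Y$, so $\mu$ takes values in $\Lambda_m$ over $Y$. Let $\varphi$ be one of the local equations of our closed subset. It involves finitely many coordinates $\langle\xi,Z\rangle$. Along $Y$, these vector fields $Z$ and the field $\partial_\tau$ are tangent to a larger subscheme $Y'$ of finite type. Locally, embed $Y'$ in a smooth variety $A$.

Composition with $\mu$ turns $\varphi$ into a function on the part of $T^*(\BP^\ell\times A)|_{\BP^\ell\times Y}$ where $\alpha(\partial_\tau)\ne0$. This function is regular over the chart considered, and it does not involve the component of the covector along $\BP^\ell$. It vanishes on the characteristic variety of $M$. Hence it vanishes on the translates by $s\,d\log f$, where $f$ is a local equation of $\BP^\ell\setminus\BA^\ell$. We conclude by Theorem \ref{thm:ginsburg}.
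\end{proof}

\ssec{Interactions between averaging and moment support}

\begin{prop}\label{prop:estimates}
Let $v\in\K(\T)$.
\begin{enumerate}
\item Any closed set containing $H'\cdot\ms(v)$ contains $\ms(\Av_!^{H'}v)$ and $\ms(\Av_*^{H'}v)$.
\item Any closed set containing $\ms(v)$ contains $\ms(v\star e_J)$.
\item Suppose that $v$ is $H$-equivariant, with $H\subseteq H'$. Let $\D\subseteq\T$ and $\G\subseteq\fg^*(F)$ be closed and $H'$-stable, and let $\gamma:\G\to\bU$ be regular. Assume that each $(x,\xi)\in\ms(v)$ with $x\notin\D$ satisfies
$$
\xi\in\G\quad\text{and}\quad\gamma(h\xi)\in hH\ \text{ for all }h\in H'.
$$
Then $\ms(\partial_{H'/H}(v))\subseteq\D$. In particular, $\partial_{H'/H}(v)$ is negligible if $\D=\emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}
In (1), choose a small $H\subseteq H'$ for which $v$ is equivariant. Identify $H'/H$ with $\BA^\ell$ and choose a section $q\mapsto h_q$ of $H'\to H'/H$. Let $M\in\K(\BA^\ell\times\T)$ be the image of $\omega_{\BA^\ell}\boxtimes v$ under $(q,y)\mapsto(q,h_qy)$, where $\omega$ is the dualizing sheaf. Then
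$$
\ms(M)=\{(q,h_qx,h_q\xi):\ q\in\BA^\ell,\ (x,\xi)\in\ms(v)\}.
$$
Let $\pi$ be the projection along $\BP^\ell$. We have
$$
\Av_!^{H'}v=\pi_*j_!M,\qquad \Av_*^{H'}v[2\ell]=\pi_*j_*M.
$$
The $!$-fiber of $M$ at the base point is $v$. The induced maps from $v$ to these two objects are the unit and the Gysin map. Therefore $\partial_{H'/H}(v)=\pi_*\on{cone}(j_!M\to j_*M)$.

As $\pi$ is proper, $\ms(\pi_*M')\subseteq\pi(\ms(M'))$ for all $M'$, by \cite[Proposition 5.4.4]{KS}. Now (1) follows from Lemma \ref{lem:extension}. For (3), note that $\ms(M)$ lies in the union of $\D$ and of the graph
$$
\{(q,\xi)\in\BP^\ell\times\G:\ \gamma(\xi)\in H',\ q=\gamma(\xi)H\}.
$$
This graph is closed, and it has no point over $\BP^\ell\setminus\BA^\ell$. The cone of $j_!M\to j_*M$ is supported over $\BP^\ell\setminus\BA^\ell$. By Lemma \ref{lem:extension}, its moment support lies in $\D$.

For (2), repeat the proof of (1) for the right action of $J$ on $\tG/K$, with $K$ normalized by $J$. This action changes neither $\mu$ nor the projection to $\T$.
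\end{proof}

\section{Graded pairs}\label{sec:graded}

We assume (B) and verify the hypothesis of Proposition \ref{prop:criterion}. Here the boundary terms will themselves be negligible. The gauge is equivariant only on $X$, but after rescaling by the grading, the moment supports come close enough to $X(F)$ for the error to be harmless.

\ssec{Rescaling the gauge}

\sssec{}\label{sssec:kazhdan}
Let $\lambda$ denote the action of $\GG_m$ on $G$. The \emph{Kazhdan action} on $\fg^*$ is $a\bullet\xi=a^d\lambda(a)\xi$. It has weight $d-j$ on $(\fg_j)^*$, it preserves $X$, and $a\bullet(u\xi)=\lambda(a)(u)\,(a\bullet\xi)$. Since $\fg_{>d}\subseteq\ker\psi$, the space $X$ lies in the sum of the non-negative weight spaces.

We may take the gauge $\gamma$ to be $\GG_m$-equivariant. Indeed, $X\to X/U$ is a $\GG_m$-equivariant $U$-torsor over an affine variety. The lower central series of $U$ presents it as a tower of torsors under vector groups. The sections of each form an affine space with a locally finite $\GG_m$-action, which has a fixed point.

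Choose a graded complement to $\fu$ in $\fg$. It gives a $\GG_m$-equivariant affine projection $\pi:\fg^*\to X$, and $\xi$ is determined by $\pi(\xi)$ and $z(\xi):=\xi|_\fu-\psi$. Extend $\gamma$ to $\fg^*$ as $\gamma\circ\pi$, and put
$$
s(\xi):=\gamma(\xi)^{-1}\pi(\xi)\in X .
$$
On $F$-points, let $\sigma=\lambda(t^{-1})$ and $\varrho=t^{-1}\bullet-$. Then $\gamma\varrho=\sigma\gamma$ and $s\varrho=\varrho s$. For $b\geq 0$, set $U_b=\sigma^bU(O)$.

\sssec{}
Fix $n$. We call a subgroup of $\bU$ \emph{homogeneous} if its Lie algebra is a graded $O$-lattice containing $\fu(O)$. Such subgroups $H$ are cofinal, and they satisfy $H\subseteq\sigma H$ because $\fu\subseteq\fg_{\ge0}$. Choose a homogeneous $H_0\supseteq\gamma(\Lambda_n)$ and an integer $m$ with $s(\Lambda_n)\subseteq\Lambda_m$. For $H\supseteq H_0$ homogeneous, define the closed set
$$
\G(H,b):=\{\xi\in\fg^*(F):\ \gamma(\xi)\in\sigma^bH,\ s(\xi)\in\varrho^b\Lambda_m\}.
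$$
The weights on $X$ are non-negative, so $X(F)\cap\Lambda_m\subseteq\varrho\Lambda_m$. Thus
\begin{equation}\label{eq:nest}
\varrho^b\Lambda_n\subseteq\G(H_0,b),\qquad\G(\sigma H_0,b)\subseteq\G(H_0,b+1).
\end{equation}

\begin{lem}\label{lem:approx}
For each homogeneous $H\supseteq H_0$ there is an integer $b(H)\geq 0$ with the following property. If $b\ge b(H)$, $h\in\sigma^bH$ and $\xi\in\G(H_0,b)\cap X_{U_b}$, then
$$
\gamma(h\xi)\in h\cdot\sigma^bH_0\quad\text{and}\quad h\xi\in\G(H,b).
$$
\end{lem}

\begin{proof}
Replace $h$ by $\sigma^{-b}h$ and $\xi$ by $\varrho^{-b}\xi$. The assumptions become
$$
h\in H,\qquad\gamma(\xi)\in H_0,\qquad s(\xi)\in\Lambda_m,\qquad z(\xi)\in t^{db}\fu^*(O).
$$
So $h$ and $\pi(\xi)=\gamma(\xi)s(\xi)$ have poles bounded independently of $b$. The expressions
$$
\log\big(\gamma(\xi)^{-1}h^{-1}\gamma(h\xi)\big)\quad\text{and}\quad s(h\xi)-s(\xi)
$$
are polynomial in $(h,\pi(\xi),z(\xi))$ and vanish when $z(\xi)=0$. For $b$ large they therefore lie in $\fu(O)$ and in $\Lambda_m$, respectively. Both claims follow.
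\end{proof}

\ssec{Proof of Theorem \ref{thm:main} under (B)}

The group $I$ in the next proof is a variant of the adolescent Whittaker subgroups of \cite{Ra}.

\begin{lem}\label{lem:start}
If $c\in\K$ is $K_n$-equivariant, then $\ms(\Av_!^{U_b}c)\subseteq\varrho^b\Lambda_n$ for all $b\ge0$.
\end{lem}

\begin{proof}
The group $U_b$ normalizes $K':=\sigma^bK_{n+db}$, so $I:=U_bK'$ is a pro-unipotent subgroup of $\tG$. We have
$$
\on{Lie}K'=\bigoplus_jt^{n+(d-j)b}\fg_j(O).
$$
The summands with $j\le d$ lie in $\on{Lie}K_n$. The others lie in $\on{Lie}U_b$, also inside $\on{Lie}\tG$, since $\chi$ vanishes on them. Hence $U_b$ has an open orbit on the affine space $I/(K'\cap K_n)$. Orbits of unipotent groups on affine varieties are closed, so $I=U_b\cdot(K'\cap K_n)$. It follows that $\Av_!^{U_b}c\simeq\Av_!^Ic$ is $K'$-equivariant. Finally, the annihilator of $\on{Lie}K'$ is $\varrho^b\Lambda_n$.
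\end{proof}

\sssec{}
Let $b_0=\max(b(H_0),b(\sigma H_0))$ and $H(n):=\sigma^{b_0}H_0$. Let $v=(\Av_!^{H(n)}c)\star e_J$, with $c$ and $J$ as in $(\ast)$. By Lemma \ref{lem:start} and \eqref{eq:nest}, the moment support of $\Av_!^{U_{b_0}}c$ lies in $\G(H_0,b_0)\cap X_{U_{b_0}}$. Lemma \ref{lem:approx} and Proposition \ref{prop:estimates}(1),(2) then give $\ms(v)\subseteq\G(H_0,b_0)$.

Now let $v'$ be any $\sigma^bH_0$-equivariant object with $\ms(v')\subseteq\G(H_0,b)$, and let $b\ge b(H)$. Apply Lemma \ref{lem:approx} and Proposition \ref{prop:estimates}(1),(3), with $\G=\fg^*(F)$ and $\D=\emptyset$. We find that
\begin{equation}\label{eq:step}
\partial_{\sigma^bH/\sigma^bH_0}(v')\ \text{ is negligible},\qquad\ms(\Av_*^{\sigma^bH}v')\subseteq\G(H,b).
\end{equation}
Use this first with $H=\sigma H_0$. By \eqref{eq:nest}, Sect.~\ref{sssec:boundary} and induction on $b\ge b_0$, the object $\partial_{\sigma^bH_0/H(n)}(v)$ is negligible and $\ms(\Av_*^{\sigma^bH_0}v)\subseteq\G(H_0,b)$.

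Next, take any homogeneous $H\supseteq H_0$ and any $b\ge\max(b_0,b(H))$, and set $H'=\sigma^bH$. One more application of \eqref{eq:step} shows that $\partial_{H'/H(n)}(v)$ is negligible. These subgroups $H'$ are cofinal and independent of $c$ and $J$. So $(\ast)$ holds with $H^+=H'$, and Proposition \ref{prop:criterion} applies. \qed

\section{Rational gauges}\label{sec:rational}

We now assume (A). The gauge is exactly equivariant near $X$, but averaging may create moment support along its poles. To keep track of this part, we spread our kernels over an auxiliary affine Grassmannian and push it deep into the boundary of a semi-infinite orbit. There it is killed by further averaging.

\ssec{Some geometry of lattices}

\sssec{}
The rational map $\gamma:\fg^*\dashrightarrow U$ has an affine target. So its domain of definition is the complement of a $U$-stable hypersurface $\{p=0\}$. The polynomial $p$ is $U$-invariant, as $U$ is unipotent. It has no zeros on the affine space $X$, so we may assume $p|_X=1$. The set
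$$
\G:=\{\xi\in\fg^*(F):\ p(\xi)\in1+tO\}
$$
is closed and $\bU$-stable, and $\gamma:\G\to\bU$ is regular and $\bU$-equivariant.

Choose an embedding $G\subseteq SL(V)$ such that $V$ contains $\fg^*$ as a subrepresentation. For $a$ large, $r:=p^a\gamma$ is a polynomial map $\fg^*\to\on{End}(V)$, and $r(u\xi)=u\,r(\xi)$.

\sssec{}
Let $\Gr$ be the affine Grassmannian of $SL(V)$. It is ind-proper, and its points are the lattices $L\subset V(F)$ of the same volume as $L_0=V(O)$. Choose a maximal unipotent subgroup $N\supseteq U$ of $SL(V)$. Let $S^\nu$ be the $N(F)$-orbit of $t^\nu L_0$. We recall from \cite[Sect.~3]{MV} that these orbits are locally closed, that $\overline{S^\nu}=\bigcup_{\nu'\le\nu}S^{\nu'}$, and that a subscheme of finite type meets only finitely many of them.

Let $\D_j$ be the union of the $S^\nu$ such that $-\nu$ is a sum of at least $j$ simple coroots. The sets $\D_0\supseteq\D_1\supseteq\cdots$ are closed and $\bU$-stable. Each $\D_j\setminus\D_{j+1}$ is a finite union of orbits, all open in $\D_j$.

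Fix $n$, and choose $m\ge n$ such that $r(\Lambda_n)L_0\subseteq t^{-m}L_0$. The set
$$
\Z:=\{(L,\xi)\in\Gr\times\fg^*(F):\ \xi\in t^{-m}L,\ \ r(\xi)L_0\subseteq t^{-m}L\}
$$
is closed and $\bU$-stable, and it contains $\{L_0\}\times\Lambda_n$.

\begin{lem}\label{lem:lattices}
\begin{enumerate}
\item For $j$ large, $\Z\cap\G\cap\D_j=\emptyset$.
\item If $\CP\subseteq\Gr$ is of finite type, then $\Z\cap H\CP\cap X_H\subseteq\G$ for all large $H$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $(L,\xi)\in\Z\cap\G$, then $p(\xi)$ is a unit, so $\gamma(\xi)^{-1}L\supseteq t^mL_0$. The points of $\Gr$ containing $t^mL_0$ form a scheme of finite type. So $L$ lies in one of finitely many orbits $S^\nu$.

(2) The sets $\Z$, $X_H$ and $\G$ are $H$-stable, so it suffices to consider the points over $\CP$. For these, $\xi$ lies in a fixed lattice. The polynomial $p-1$ belongs to the ideal generated by the coordinates of $\xi|_\fu-\psi$. On $X_H$ these coordinates tend to zero $t$-adically, uniformly, as $H$ grows.
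\end{proof}

\ssec{Proof of Theorem \ref{thm:main} under (A)}

For a $K_n$-equivariant $c\in\K$, put $\tilde c:=\delta_{L_0}\boxtimes c\in\K(\Gr)$. This object is $K_n$-equivariant, so $\ms(\tilde c)\subseteq\Z$. By Proposition \ref{prop:estimates}, the moment support stays in $\Z$ after left averaging, right convolution with $e_J$, and taking cones. All subgroups chosen below are independent of $c$ and $J$.

\begin{lem}\label{lem:deep}
For every $j\ge0$ there is $H$ such that $\ms(\Av_!^H\tilde c)\subseteq\G\cup\D_j$ for all $K_n$-equivariant $c\in\K$.
\end{lem}

\begin{proof}
For $j=0$ any $H$ works, as $\Av_!^H\tilde c$ is supported over $\overline{HL_0}\subseteq\D_0$. Suppose that $H$ works for $j$. Let $\nu$ range over the finitely many coweights with $S^\nu\subseteq\D_j\setminus\D_{j+1}$. Choose a compact open subgroup $N_1\subset N(F)$ that contains the stabilizers of the points $t^\nu L_0$ and is so large that
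$$
\overline{HL_0}\cap\D_j\subseteq\CP\cup\D_{j+1},\qquad\text{where }\ \CP:=\bigcup_\nu N_1t^\nu L_0 .
$$
For $H'\supseteq H$, the set $H'N_1t^\nu L_0$ is the preimage of an $H'$-orbit under $S^\nu\to N(F)/N_1$. This orbit is closed, because $N(F)/N_1$ is ind-affine and $H'$ is pro-unipotent. Hence $H'\CP\cup\D_{j+1}$ is closed in $\Gr$. Proposition \ref{prop:estimates}(1) gives
$$
\ms(\Av_!^{H'}\tilde c)\subseteq(\G\cup H'\CP\cup\D_{j+1})\cap\Z\cap X_{H'} .
$$
By Lemma \ref{lem:lattices}(2), any large $H'$ works for $j+1$.
\end{proof}

\sssec{}
Fix $j$ as in Lemma \ref{lem:lattices}(1), write $\D=\D_j$, and let $H_1$ be given by Lemma \ref{lem:deep}. For the points of $\Z$ over $\overline{H_1L_0}$, the covector $\xi$ lies in a fixed lattice $\Lambda$. Choose $H=H(n)$ containing $H_1$ and $\gamma(\G\cap\Lambda)$. The set $\G_H:=\{\xi\in\G:\gamma(\xi)\in H\}$ is closed and $H$-stable. By Proposition \ref{prop:estimates}(1),(2), the object $\tilde v:=(\Av_!^H\tilde c)\star e_J$ satisfies
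$$
\ms(\tilde v)\subseteq\G_H\cup\D .
$$

Let $H'\supseteq H$ be arbitrary. By Proposition \ref{prop:estimates}(3), the object $\partial_{H'/H}(\tilde v)$ is negligible over $\Gr\setminus\D$. Let $B$ be its $!$-restriction over $\D$, viewed in $\K(\Gr)$. The map $B\to\partial_{H'/H}(\tilde v)$ has negligible cone. So $\ms(B)\subseteq\Z$, and $B$ is supported over $\CP:=\overline{H'L_0}\cap\D$. By the two parts of Lemma \ref{lem:lattices}, we can choose $H^+\supseteq H'$ with
\begin{equation}\label{eq:empty}
\Z\cap H^+\CP\cap X_{H^+}=\emptyset .
\end{equation}

\begin{lem}
The objects $\Av_*^{H^+}B$ and $\Av_!^{H^+}B$ are negligible.
\end{lem}

\begin{proof}
Let $M=\Av_*^{H^+}B$, and let $E\subseteq\Gr$ be the projection of $\ms(M)$. It is constructible, being the image of an open part of a characteristic variety. Since $\ms(M)\subseteq\Z\cap X_{H^+}$, the set $E$ is disjoint from $H^+\CP$ by \eqref{eq:empty}.

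Suppose that $E\neq\emptyset$. Choose an open set $\mathcal V\subseteq\Gr$ such that $E':=\mathcal V\cap\overline E$ is nonempty and contained in $E$. As $E'$ does not meet $H^+\CP$, base change shows that the $!$-restriction of $M$ over $E'$ vanishes. Hence, over $\mathcal V$, the object $M$ is the $*$-extension of its restriction over $\mathcal V\setminus\overline E$. That restriction is negligible. So $M$ is negligible over $\mathcal V$, which contradicts $E'\ne\emptyset$.

For $\Av_!^{H^+}B$, use the $*$-restriction and the $!$-extension instead.
\end{proof}

\sssec{}
It follows that both averaging functors for $H^+$ send $\partial_{H'/H}(\tilde v)$ to a negligible object. Now push forward along $\Gr$. Since $\Gr$ is ind-proper, this commutes with $\Av_!$, with $\Av_*$, with the Gysin maps and with right convolution. It preserves negligible objects and sends $\tilde c$ to $c$. We obtain $(\ast)$, and Proposition \ref{prop:criterion} completes the proof of Theorem \ref{thm:main}. \qed

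\section{Free actions}\label{sec:examples}

It remains to compare the hypotheses of Theorem \ref{thm:main} with freeness of the action of $U$ on $X$.

\ssec{Proof of Corollary \ref{cor:free}}

\sssec{Case (1)}
By freeness, $\psi$ is nonzero on $\fu\cap[\fg,Z]$ for every nonzero $Z\in\fu$. Otherwise $\psi$ would extend to a point of $X$ fixed by $Z$. If $U$ is one dimensional or normal, it follows that $A\mapsto\psi([A,-])$ maps the normalizer of $\fu$ in $\fg$ onto $\fu^*$. All these functionals are characters, so $\fu$ is commutative.

Let $\mathfrak a$ be a subspace of the normalizer mapping isomorphically onto $\fu^*$. For $A\in\mathfrak a$ and $Z\in\fu$, we have $(e^Z\xi)(A)=\xi(A)+\xi([A,Z])$. For $\xi$ in a Zariski neighbourhood of $X$, there is a unique $Z(\xi)\in\fu$ with $\xi([A,Z(\xi)])=\xi(A)$ for all $A\in\mathfrak a$. The map $\xi\mapsto e^{Z(\xi)}$ satisfies (A).

\sssec{Case (2)}
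Let $\xi\in X$. The orbit $U\xi$ is closed and has the dimension of $X$, so $X=U\xi$ and $\fu\cdot\xi=\fu^\perp$. An element of $\fg$ fixing $\xi$ annihilates $\fu\cdot\xi$. It therefore lies in $\fu$, and so is zero. Thus $G\xi\simeq G/\Gamma$ is open in $\fg^*$, with $\Gamma$ finite.

As $U$ has no torsion, $\Gamma$ acts freely on the quasi-projective variety $U\backslash G$. So $G/\Gamma$ is a $U$-torsor over the variety $U\backslash G/\Gamma$, and $X$ is one of its fibers. This torsor is trivial over any affine open subset, which gives (A).

\sssec{Case (3)}
We follow the construction of the slice in \cite{GG}. Let $X_0=X\cap(\fg_d)^*$ be the fixed locus of the Kazhdan action of Sect.~\ref{sssec:kazhdan}. Then $X=X_0\times E$, where $E=\fu^\perp\cap\bigoplus_{j<d}(\fg_j)^*$ has positive weights. The projection $X\to X_0$ is $U$-invariant, since $[\fu,\fg_d]\subseteq\fg_{>d}$.

By freeness, $(\xi,Z)\mapsto(\xi,Z\cdot\xi)$ embeds $X_0\times\fu$ as a graded subbundle of $X_0\times E$. Choose a graded complement $E'$. The action map $U\times E'\to X$ is a $\GG_m$-equivariant map of affine space bundles over $X_0$, with positive weights on the fibers. Its differential is invertible along the zero section. By the graded Nakayama lemma it is an isomorphism. So $X$ has a gauge, and (B) holds. \qed

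\begin{example}
Suppose that $\fg_{\ge d}\subseteq\fu\subseteq\fg_{>0}$. Then $X_0$ is a single point $f$, and the argument above only needs $\fu\cap\fg^f=0$. For $G$ reductive, this holds for any nilpotent $f$, with the grading of an $\mathfrak{sl}_2$-triple, $d=2$, and $\fu=\mathfrak l\oplus\fg_{\ge2}$ for an isotropic subspace $\mathfrak l\subseteq\fg_1$. The principal nilpotent gives the theorem of \cite{Ra}.

For the mirabolic subgroup of $GL_n$, take the principal grading and $f(e_i)=e_{i+1}$. A strictly upper triangular $Z$ fixing $f$ satisfies $Ze_1=0$ and $Ze_{i+1}=fZe_i$ for $i<n$. So $Z=0$, and we recover the theorem of \cite{Be}.
\end{example}

\begin{example}
Let $R$ be the unipotent radical of a parabolic subgroup of a reductive group. Any subgroup $[R,R]\subseteq U\subseteq R$, with any character trivial on $[R,R]$, is graded with $d=1$ and $\fu\subseteq\fg_{>0}$.
\end{example}

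\begin{rem}
Let $U$ be commutative, and suppose that the generic fiber of $\fg^*\to\fu^*$ has a gauge over $\kk(\fu^*)$. Clearing denominators, we see that (A) holds for all $\psi$ in a dense open subset of $\fu^*$.
\end{rem}

\ssec{Proof of Proposition \ref{prop:counter}}

\sssec{}
We use a version of Winkelmann's free affine action \cite{Wi}. On $\BA^6$, with coordinates $(x_1,x_2,x_3,x_4,y_1,y_2)$, consider the commuting locally nilpotent vector fields
$$
D_1=\partial_{y_1}-2x_3\partial_{y_2},\qquad
D_2=x_1\partial_{x_2}+x_3\partial_{x_4}+x_2\partial_{y_1}+\partial_{y_2}.
$$
They define an affine action of $W=W_1\times W_2=\GG_a^2$. This action is free. Indeed, $D_1$ has no zeros. At a zero of $aD_1+D_2$ we would have $x_3=0$, and then the coefficient of $\partial_{y_2}$ would be $1$.

Put $\Delta=x_1x_4-x_2x_3$ and $q=y_2+2x_3y_1-x_2x_4$. Then $\Delta$ is invariant, $D_1q=0$ and $D_2q=1-\Delta$. Hence
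$$
Y:=\{\Delta=1,\ q=0\}\simeq SL_2\times\BA^1
$$
is $W$-stable. The group $W_1$ translates the second factor. The group $W_2$ acts on $Y/W_1=SL_2$ by right multiplication by unipotent upper triangular matrices.

\sssec{}
Let $V$ be the space of affine functions on $\BA^6$, and let $Z\subset V$ be the line of constants. Set
$$
G=(W\times\GG_m)\ltimes V,\qquad U=W\times Z,
$$
where $\GG_m$ acts on $V$ by scaling. Let $\psi$ be the projection onto $Z=\GG_a$. The pair $(U,\psi)$ is graded, with $V$ in degree $d=1$. We have $X=\BA^6\times\BA^1$. The group $W$ acts on the first factor as above, and $Z$ translates the second. So the action is free.

\sssec{}
Embed $\BA^6$ in $V^*$ by evaluation. The map $Y\times\GG_m\to V^*$, $(y,a)\mapsto ay$, is $(W\times\GG_m)$-equivariant. By the Fourier transform \cite[Sect.~6.1]{Be}, it defines a $\bG$-action on
$$
\C:=\fD^!(Y\ppart)\otimes\fD^!(\GG_m\ppart).
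$$
The $(Z\ppart,\chi)$-invariants of the second factor form its fiber at $1$, which is $\Vect$. Taking also $W_1\ppart$-invariants, we are left with $\mathcal E:=\fD^!(SL_2\ppart)$, on which $W_2\ppart$ acts by right translations. Thus $\C^{\bU,\chi}=\mathcal E^{W_2\ppart}$.

The kernel $\Omega$ for $U$ is the convolution of the corresponding kernels $\Omega_2$ for $W_2$ and $\Omega_1$ for $W_1\times Z$. So every object in the image of $\Theta$ has the form $\Omega_2\star M$, with $M\in\mathcal E$.

Let $\Phi:\mathcal E\to\Vect$ be $*$-averaging to the affine Grassmannian $SL_2[[t]]\backslash SL_2\ppart$, followed by de Rham cohomology. It is continuous, and it intertwines the action of $W_2\ppart$ with the trivial action. On $\Vect$, the kernel $\Omega_2$ acts by $\on{colim}_H\kk[2\dim H]=0$. Therefore $\Phi$ kills the image of $\Theta$.

On the other hand, the dualizing sheaf $\omega\in\mathcal E$ is $W_2\ppart$-invariant. The cohomology of $SL_2$ is one dimensional in degrees $0$ and $3$, and zero otherwise. So $\Phi(\omega)$ is an extension of $C[-3]$ by $C$, where $C$ is the homology of the affine Grassmannian, placed in degrees $\le0$. In particular, $\Phi(\omega)$ is nonzero in degree $3$. Hence $\omega$ is not in the image of $\Theta$. \qed

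\end{document}
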